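# Cylindric RSK by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde showed that Neyman's cylindric RSK correspondence is computed by cylindric growth diagrams. He also showed that a bijection of Courtiel, Elvey Price and Marcovici for walks in simplices is a special case. We give a short, self-contained proof, valid for all semistandard tableaux. During a multi-insertion no cell is overwritten twice. The local rule of the growth diagram then says only that the letters leaving one row are the letters entering the next.

## 1. Known results and what is new

Neyman [N] defined a cylindric RSK correspondence, CRSK, by adapting the internal insertion of Sagan and Stanley [SS]. He proved that it is a well-defined, weight-preserving, symmetric bijection. His treatment [N, §§3–5] takes over thirty pages. It uses bumping routes, a cylindric row-bumping lemma, reverse insertion, and a separate argument for symmetry.

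Elizalde [E] described CRSK by a cylindric version of Fomin's growth diagrams. For standard tableaux he proves that the two descriptions agree by following a bumping route through the diagram, alternating between two cases of the local rule [E, Lemma 5.1, Theorem 5.2]. For semistandard tableaux he states the result and remarks that it can be proved similarly [E, Theorem 5.4]. He then translates tableaux into walks in simplices and exclusion processes, and recovers the bijection of Courtiel, Elvey Price and Marcovici [CEM]. Dobner [D] has since generalized the correspondence, working with growth diagrams in place of insertion. I know of no written-out proof that Neyman's insertion agrees with the growth diagram in the semistandard case.

**What is new** is the proof of this agreement. Its substance is Lemmas 2 and 3, each one paragraph long.

- It treats standard and semistandard tableaux together, without standardization or cases.
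- It follows no bumping route and uses no reverse insertion.
- It assumes none of Neyman's theorems, not even that insertion produces a tableau. Well-definedness, bijectivity and symmetry are consequences.
- It allows the rows to be processed in any order, and shows that the order is irrelevant.

Section 4 derives the results on oscillating tableaux, walks and exclusion processes. There, two explicit formulas replace the covering maps of [E, §3]. No result from the literature is used without proof.

**Borrowed ideas.** Growth diagrams are due to Fomin [Fo], and the non-cylindric form of rule (1) below is well known [vL, Kr]. Padding a tableau with $0$ and $\infty$ appears in Knuth [Kn]. Lemma 2 adapts the one-row step of the classical row-bumping lemma [Fu, §1.1]. A cylinder has no first row, so we induct on time instead of on rows. Passing the letters bumped from one row to the next as a batch is the idea behind Viennot's shadows [V] and the matrix-ball construction [Fu, §4.2]. Lemma 4, and the deductions of Theorem 1(c) and Theorem 6(a,b), follow [E] and are included for completeness.

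## 2. Definitions and the main theorem

### Tableaux

Fix $d,L\ge1$. A *cell* is an element of the cylinder $\mathbb Z^2/(-d,L)\mathbb Z$. The cell $(i,j)$ lies in row $i$. There are $d$ rows, indexed modulo $d$, and each is a copy of $\mathbb Z$ ordered from left to right.

A *profile* is an integer sequence $\lambda=(\lambda_i)_{i\in\mathbb Z}$ with $\lambda_{i+d}=\lambda_i-L$. We identify it with the set of cells $(i,j)$ with $j\le\lambda_i$, so that $\cap$ and $\cup$ are the termwise minimum and maximum. Put $|\lambda|=\lambda_1+\dots+\lambda_d$. A *shape* is a weakly decreasing profile. For profiles $\mu,\lambda$, write

$$\mu\prec\lambda\quad\text{if}\quad \lambda_{i+1}\le\mu_i\le\lambda_i\ \text{ for all } i.$$

This forces both to be shapes, and says that $\lambda/\mu$ is a horizontal strip.

A *filling* $R$ assigns to every cell a letter in $\{0,1,\dots,N,\infty\}$. Each row must be weakly increasing, equal to $0$ far to the left, and equal to $\infty$ far to the right. For $0\le y\le N$, let $R^y$ be the profile formed by the cells with letter at most $y$. The filling is a *tableau* of shape $R^N/R^0$ if

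$$R^0\prec R^1\prec\dots\prec R^N.$$

This is a semistandard cylindric tableau, padded with $0$ on its inner shape and $\infty$ outside its outer shape. We identify a filling with its sequence of profiles. The *weight* of a tableau is $(|R^y|-|R^{y-1}|)_{y=1}^N$. The tableau is *standard* if these numbers all equal $1$. Write $\mathrm{SSCT}(\lambda/\mu)$ and $\mathrm{SCT}(\lambda/\mu)$ for the sets of tableaux and of standard tableaux of shape $\lambda/\mu$.

### Insertion

Let $R$ be a filling and let $\nu\succ R^0$. The *multi-insertion* of $\nu/R^0$ into $R$ runs as follows. Give each row $i$ a first-in, first-out queue, initially holding $\nu_i-R^0_i$ zeros. Repeat this move until all queues are empty:

> Choose a nonempty queue, say that of row $i$, and remove its first letter $a$. Write $a$ over the leftmost entry of row $i$ that is greater than $a$. Append this *bumped* entry to the queue of row $i+1$, unless it is $\infty$.

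Rows stay weakly increasing. Each move deletes a queued letter or replaces it by a larger one, so the process stops. The result is a filling $R'$, and $R'^{\,0}=\nu$ because zeros are never bumped.

Neyman's multi-insertion [N, §3.1] is this process with a particular order of moves. He first deletes the cells of $\nu/R^0$, from left to right in each row, and queues their entries for the next row. This is the insertion of our zeros. He then processes the queued letters in rounds. Overwriting $\infty$ covers both of the cases in which he enlarges the outer shape. When $\nu/R^0$ is a single cell, the process is the internal row insertion of [E, Definition 4.1].

Now let $T=(T^0,\dots,T^N)$ and $U=(U^0,\dots,U^M)$ be tableaux with $T^0=U^0$. Put $P_0=T$. For $x=1,\dots,M$, obtain $P_x$ by multi-inserting $U^x/U^{x-1}$ into $P_{x-1}$. Neyman's map is

$$\mathrm{CRSK}(T,U)=(P,Q),\qquad P=P_M,\qquad Q=(P_0^N,P_1^N,\dots,P_M^N).$$

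Thus $Q$ has the letter $x$ in the cells added to the outer shape at stage $x$. So far $P$ and $Q$ are only known to be fillings.

### Growth diagrams

A *growth diagram* assigns a shape $\rho(x,y)$ to each point of $\{0,\dots,M\}\times\{0,\dots,N\}$, subject to two conditions. First, $\prec$ holds along every edge, read rightward or upward. Second, every unit square, with corners labelled

$$\begin{matrix}\alpha&\lambda\\ \mu&\beta\end{matrix}$$

satisfies Elizalde's *local rule*

$$\lambda_{i+1}-\max(\alpha_{i+1},\beta_{i+1})=\min(\alpha_i,\beta_i)-\mu_i\qquad(i\in\mathbb Z).\tag{1}$$

Each side of the diagram, read rightward or upward, is a tableau.

For a shape $\lambda$, put $\bar\lambda_i=L-\lambda_{d+1-i}$. The *complement* $\bar T$ of a tableau $T$ is obtained by reversing its sequence of shapes and applying the bar to each.

**Theorem 1.**

**(a)** *For any order of the moves, $\rho(x,y)=P_x^y$ is the unique growth diagram with left side $T$ and bottom side $U$. In particular, $\mathrm{CRSK}(T,U)$ consists of the right and top sides of this diagram.*

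**(b)** *For all shapes $\alpha,\beta$, CRSK is a bijection*

$$\bigsqcup_{\mu}\mathrm{SSCT}(\alpha/\mu)\times\mathrm{SSCT}(\beta/\mu)\longrightarrow\bigsqcup_{\lambda}\mathrm{SSCT}(\lambda/\beta)\times\mathrm{SSCT}(\lambda/\alpha).$$

*Moreover, $P$ has the weight of $T$ and $Q$ has the weight of $U$. In particular, CRSK restricts to a bijection on pairs of standard tableaux.*

**(c)** *If $\mathrm{CRSK}(T,U)=(P,Q)$, then $\mathrm{CRSK}(U,T)=(Q,P)$ and $\mathrm{CRSK}(\bar P,\bar Q)=(\bar T,\bar U)$.*

## 3. Proof of Theorem 1

In the first two lemmas, a multi-insertion turns a filling $R$ into $R'$.

**Lemma 2.** *In each row, successive moves overwrite cells strictly from left to right. In particular, no cell is overwritten twice.*

*Proof.* Induct on the number of moves. Suppose the next move inserts $b$ into row $i$, and the previous move in that row inserted $a$. By induction, the letters bumped so far from row $i-1$ are original entries of $R$, taken from left to right. They therefore form a weakly increasing sequence. The queue of row $i$ delivers its zeros and then the finite letters of this sequence, in order. Hence $a\le b$. The letter $a$ is still in its cell, so the leftmost entry greater than $b$ lies strictly to the right of that cell. ∎

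**Lemma 3.** *For $1\le y\le N$, the profiles $\mu=R^{y-1}$, $\alpha=R^y$, $\beta=R'^{\,y-1}$, $\lambda=R'^{\,y}$ satisfy* (1).

*Proof.* Every move strictly lowers one entry, so $\mu\subseteq\alpha\cap\beta$ and $\alpha\cup\beta\subseteq\lambda$. Since no cell is overwritten twice, the moves that bump a $y$ correspond bijectively to the cells of

$$\{c: R(c)=y,\ R'(c)<y\}=(\alpha\cap\beta)\setminus\mu.$$

Likewise, the moves that write a $y$ correspond bijectively to the cells of

$$\{c: R(c)>y,\ R'(c)=y\}=\lambda\setminus(\alpha\cup\beta).$$

So the right side of (1) counts the $y$'s bumped from row $i$, and the left side counts the $y$'s written into row $i+1$. These numbers are equal, because the queue of row $i+1$ contains no $y$ at the start or at the end. ∎

*Example.* Take $d=3$ and $L=4$, and insert one zero into each of rows 1 and 3. Columns 1 to 6 are shown, with overwritten cells in bold:

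$$
\begin{matrix}0&0&1&1&3&\infty\\0&1&2&2&4&\infty\\1&4&4&\infty&\infty&\infty\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}0&0&\mathbf0&1&\mathbf1&\mathbf4\\0&1&\mathbf1&2&\mathbf3&\infty\\\mathbf0&\mathbf2&4&\mathbf4&\infty&\infty\end{matrix}
$$

Row 1 passes $1,3$ to row 2. Row 2 passes $2,4$ to row 3. Row 3 passes $1,4$ to row 1.

Nothing more about insertion is needed. The last lemma concerns rule (1) alone. A *staircase* is a path from $(0,N)$ to $(M,0)$ with unit steps east and south.

**Lemma 4.** *Label the vertices of a staircase by shapes, with $\prec$ along east steps and $\succ$ along south steps. Exactly one labelling of the whole grid by profiles extends this and satisfies* (1), *and it is a growth diagram. Opposite edges of each square add the same number of cells.*

*Proof.* Given profiles $\alpha$ and $\beta$, rule (1) determines each of the profiles $\mu,\lambda$ from the other. Put $l_i=\max(\alpha_{i+1},\beta_{i+1})$ and $r_i=\min(\alpha_i,\beta_i)$. The rule reads $\mu_i+\lambda_{i+1}=l_i+r_i$, so

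$$\mu\prec\alpha,\beta\iff l_i\le\mu_i\le r_i\ \ \forall i\iff l_i\le\lambda_{i+1}\le r_i\ \ \forall i\iff\alpha,\beta\prec\lambda .$$

Fill in the squares above the staircase in order of increasing $x+y$, and those below it in order of decreasing $x+y$. Each square forces exactly one new label. The displayed equivalence gives $\prec$ on its two new edges.

Both sides of (1) are $d$-periodic in $i$. Summing over a period gives $|\lambda|-|\alpha\cup\beta|=|\alpha\cap\beta|-|\mu|$, that is, $|\lambda|+|\mu|=|\alpha|+|\beta|$. This is the last assertion. ∎

*Proof of Theorem 1.* (a) The array $P_x^y$ has left side $T$ and bottom side $U$, and it satisfies (1) by Lemma 3. Apply Lemma 4 to the staircase formed by these two sides.

(b) Fix bounds $N$ and $M$ on the entries of the first and second tableau of a pair. Consider the growth diagrams with $\rho(0,N)=\alpha$ and $\rho(M,0)=\beta$. By Lemma 4, reading the left and bottom sides is a bijection onto the pairs $(T,U)$. Similarly, reading the right and top sides is a bijection onto the pairs $(P,Q)$. By (a), the resulting bijection between pairs is CRSK. It preserves weights by the last assertion of Lemma 4. The bounds were arbitrary.

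(c) Rule (1) is symmetric in $\alpha$ and $\beta$, so the transpose of a growth diagram is a growth diagram. The bar reverses $\prec$, and rule (1) at index $d-i$ for $(\mu,\alpha,\beta,\lambda)$ is rule (1) at index $i$ for $(\bar\lambda,\bar\beta,\bar\alpha,\bar\mu)$. So rotating a growth diagram by a half-turn and barring its labels also gives a growth diagram. Apply (a) to these two diagrams. ∎

## 4. Oscillating tableaux, walks and exclusion processes

Fix a shape $\alpha$, and consider words in the formal symbols $s_i,\bar s_i$ with $i\in\mathbb Z/d$. Let $s_i$ add a cell to row $i$ of a profile, and let $\bar s_i$ remove one. The *type* of a word is obtained by replacing each $s_i$ by $+$ and each $\bar s_i$ by $-$.

Call a word *legal* if, starting from $\alpha$, it visits only shapes. Legal words are thus the *oscillating cylindric tableaux* starting at $\alpha$. Those of type $+^n$ are the standard tableaux with $n$ cells and inner shape $\alpha$. Those of type $-^n$, read backward, are the standard tableaux with $n$ cells and outer shape $\alpha$.

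Let $\Delta_{d,L}=\{z\in\mathbb Z_{\ge0}^d: z_1+\dots+z_d=L\}$, and let $e_i$ be the unit vectors, indexed modulo $d$. For a profile $\lambda$, put

$$g_i(\lambda)=\lambda_{i-1}-\lambda_i,\qquad p_i(\lambda)=i+\alpha_0-\lambda_i,$$

and let $g=(g_1,\dots,g_d)$. Every point of $\Delta_{d,L}$ is $g(\alpha)$ for some shape $\alpha$.

**Proposition 5** (cf. [E, Theorems 3.8, 3.12]). *The legal words of a given type encode bijectively each of the following.*

1. *The walks of that type in $\Delta_{d,L}$ starting at $g(\alpha)$, where $s_i$ is the forward step $e_{i+1}-e_i$ and $\bar s_i$ is the opposite, backward step.*
2. *The jump sequences of that type in the exclusion process on a cycle of $d+L$ sites, starting from $u=0^{g_1(\alpha)}1\cdots0^{g_d(\alpha)}1$. Here $1$ marks a particle. A forward jump moves a particle to the preceding site, a backward jump moves it to the next site, and the target site must be empty.*

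*Proof.* We have $g_1+\dots+g_d=L$, $\ p_{i+d}=p_i+d+L$ and $p_i-p_{i-1}=g_i+1$. Hence

$$\lambda\text{ is a shape}\iff g(\lambda)\in\Delta_{d,L}\iff (p_i(\lambda))_{i\in\mathbb Z}\text{ is strictly increasing}.$$

Place particle $i$ at site $p_i$ modulo $d+L$. For $\lambda=\alpha$ this is the state $u$. Adding a cell to row $i$ adds $e_{i+1}-e_i$ to $g$ and moves particle $i$ to the preceding site. Removing a cell does the opposite. So the same words are allowed in all three models. ∎

*Remark on necklaces.* Elizalde also considers states up to rotation. The forward steps from such a necklace are, by definition, the forward jumps from a representative. Define backward steps in the same way, using backward jumps. Walks from the necklace $[u]$ then correspond step by step to the sequences in item 2.

The necklace statements in [E, Theorems 3.12, 4.5] need this reading, rather than reversal of edges in the necklace multigraph. For example, when $d=L=2$, two edges of that multigraph enter $[0011]$, but the state $0011$ has only one backward jump.

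The bijection of [CEM, §2.2] changes the type of a word by *flips*. A swap flip acts on two adjacent symbols by

$$\bar s_ks_j\leftrightarrow s_j\bar s_k\quad(j\ne k),\qquad \bar s_ks_k\leftrightarrow s_{k+1}\bar s_{k+1}.$$

A last-step flip acts on the final symbol by $\bar s_k\leftrightarrow s_{k+1}$. Call a growth diagram *standard* if every edge adds exactly one cell, and *symmetric* if it equals its transpose.

**Theorem 6** (cf. [E, §7], [CEM]).

**(a)** *Let $w$ have $m$ pluses and $n$ minuses. The oscillating tableaux of type $w$ from $\alpha$ to $\beta$ are in bijection with the standard $m\times n$ growth diagrams with $\rho(0,n)=\alpha$ and $\rho(m,0)=\beta$. Their number does not depend on the order of the signs. If $|\alpha|+m=|\beta|+n$, it equals*

$$\sum_{|\mu|=|\alpha|-n}|\mathrm{SCT}(\alpha/\mu)|\,|\mathrm{SCT}(\beta/\mu)|=\sum_{|\lambda|=|\alpha|+m}|\mathrm{SCT}(\lambda/\beta)|\,|\mathrm{SCT}(\lambda/\alpha)|.$$

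**(b)** *For every $w\in\{+,-\}^n$, the legal words of type $w$ are in bijection with the symmetric standard $n\times n$ growth diagrams with $\rho(0,n)=\alpha$. This gives a bijection $\Phi_{w,w'}$ between any two types of length $n$, for oscillating tableaux, walks and jump sequences alike.*

**(c)** *Flips preserve legality, and every sequence of flips leading from type $w$ to type $w'$ computes $\Phi_{w,w'}$. The map $\Phi_{-^n,+^n}$ is $T\mapsto P$, where $\mathrm{CRSK}(T,T)=(P,P)$. Thus the bijection of [CEM] from backward to forward walks is CRSK applied to two equal standard tableaux.*

*Proof.* (a) Draw $w$ as a staircase, with $+$ east and $-$ south. Write the oscillating tableau along it and apply Lemma 4. The staircase crosses every row and column of squares, so every edge of the diagram adds one cell. The two sums count the types $-^n+^m$ and $+^m-^n$.

(b) The path of $w$ from $(0,n)$ ends on the diagonal $x=y$. Label it by the shapes visited, and complete it to a staircase by its mirror image. The extension given by Lemma 4 is standard as in (a), and symmetric by uniqueness. Conversely, a symmetric standard diagram yields a legal word along the path of $w$. These maps are mutually inverse.

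(c) Consider a square of a standard diagram whose left edge adds a cell to row $k$ and whose bottom edge adds a cell to row $j$. Compare the two routes from its upper-left corner to its lower-right corner.

- If $j\ne k$, the right side of (1) is always $0$. The upper-right shape is the union of its two neighbours, and the routes spell $\bar s_ks_j$ and $s_j\bar s_k$.
- If $j=k$, the right side of (1) is $1$ for $i\equiv k\pmod d$ and $0$ otherwise. The routes spell $\bar s_ks_k$ and $s_{k+1}\bar s_{k+1}$.

These are the swap flips. A diagonal square of a symmetric diagram has $j=k$, so the two steps from its upper-left corner to the diagonal are $\bar s_k$ and $s_{k+1}$. This is the last-step flip.

A flip therefore moves the path across one square and leaves the diagram of (b) unchanged. After any sequence of flips ending at type $w'$, we are reading the same diagram along the path of $w'$. This is $\Phi_{w,w'}$.

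Finally, the paths of $-^n$ and $+^n$ are the left and top sides. A symmetric diagram with left side $T$ also has bottom side $T$. By Theorem 1(a), its right and top sides form $\mathrm{CRSK}(T,T)$. ∎
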